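\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Var}{Var}

\title{Extremal Topologies and Systemic Risk in Saturated Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how strongly a saturated network can amplify a perturbation, and which topologies amplify the most. The model covers clearing payments in financial networks and Nash equilibria of quadratic network games with bounded actions, and its equilibria are known to jump. We prove that, when the nodes receive independent log-concave shocks, the expected response of every node is bounded by the solution of an explicit mean-field equation. This holds on every network with spectral radius at most one, whatever its size, degrees, and cycles. It gives a topology-free bound on amplification with the best possible constant. It also gives an exact robust-yet-fragile theorem. For symmetric shocks, large complete networks are the best of all balanced financial networks when the mean capital buffer is positive, and the worst of all when it is negative. Finally, for balanced random networks with prescribed degrees and small Gaussian shocks, we compute the profile of the collapse. It depends only on the minimum degree and, when this equals one, on its frequency.
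\end{abstract}

\section{Introduction}

The links of a financial or economic system play two opposite roles. They let a unit pass part of a loss to others that can absorb it, and they let distress travel. Which role prevails, and how this depends on the pattern of the links, is a basic question in the study of systemic risk \cite{AG,GK,GY16}. A widely held view is that densely connected systems are \emph{robust yet fragile}: they are the safest in normal times and the most dangerous in a crisis.

We study this question for the fixed point equation
\begin{equation}\label{eq:model}
x=S_0^w(P^\top x+c)\,,\qquad (S_0^w(y))_i=\min\{\max\{y_i,0\},w_i\}\,.
\end{equation}
The non-negative $n\times n$ matrix $P$ and the positive vector $w$ form the \emph{network}, $c\in\R^n$ is the \emph{exogenous flow}, and solutions are called \emph{equilibria}. Massai, Como, and Fagnani \cite{MCF} described all equilibria when the spectral radius $\rho(P)$ is at most $1$. They showed that for $\rho(P)=1$ the equilibrium can jump as $c$ crosses a set of measure zero, so that no worst-case bound on amplification exists. They left open how the topology governs such cascades, and proposed random networks with prescribed degrees as the case to study. We address both problems when the flow has an idiosyncratic random component $\xi$, so that $c$ is replaced by $c+\xi$.

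In financial networks, \eqref{eq:model} extends the model of Eisenberg and Noe \cite{EN}. The closest result on topology is due to Acemoglu, Ozdaglar, and Tahbaz-Salehi \cite{AOT}. They consider regular networks of identical banks, a given number of which are hit by a shock of a given size. The complete network then has the fewest defaults if the shock is small and the most if it is large. Glasserman and Young \cite{GY15} bound expected losses without knowledge of the topology, for non-negative flows and shocks with increasing failure rate. Their bound contains the factor $1/(1-\beta)$, where $\beta$ is the largest row sum of $P$. It is therefore void for stochastic $P$, the case in which jumps occur. Banerjee and Feinstein \cite{BF} bound expected payments using their concavity in the flow, a property that is lost once the lower saturation is active. For large sparse networks, limit theorems are known for threshold contagion \cite{ACM} and for continuous recursions \cite{FLO,AW}.

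In network games with $\rho(P)<1$ and unconstrained actions, the effect of a change in incentives is given by Bonacich centralities \cite{BCZ}. Much less is known when actions are bounded \cite{BK}. Versions with censored actions and random payoffs are used in econometrics, under both complete and private information \cite{YLQ}.

This paper makes three contributions.
\begin{enumerate}
\item[(i)] We prove a comparison principle (Theorem \ref{th:comparison}). If $\rho(P)\le1$ and the shocks are independent and log-concave, the expected change of each entry of the equilibrium is bounded by the solution of an explicit deterministic system. In particular, on every financial network,
\[
\E\|x(c+\xi)-x(\tilde c+\xi)\|_1\le\frac q{1-q}\,\|c-\tilde c\|_1\,,
\]
where $q$ is the largest probability that some $\xi_i$ falls in a given interval of length $w_i$. The constant is optimal.
\item[(ii)] We prove that, for symmetric shocks, the mean-field approximation overestimates every expected payment in good states and underestimates it in bad states (Theorem \ref{th:meanfield}). It follows that large complete networks are both the most robust and the most fragile of all balanced networks, bank by bank and at every noise level (Theorem \ref{th:ryf}). The conclusion can fail without log-concavity.
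\item[(iii)] For balanced random networks with prescribed degrees, we determine how the jump found in \cite{MCF} is rounded by Gaussian shocks of small variance $\sigma^2$ (Theorem \ref{th:sparse}). If the minimum degree is $d\ge2$, the critical window has width $\exp(-(1+o(1))(d-1)/(8d\sigma^2))$. Nodes of degree one change this scale to $\exp(-\Theta(1/\sigma))$.
\end{enumerate}
The main difficulty lies in the cycles. On an acyclic network, the input of a node is independent of its own shock, and (i) follows from Jensen's inequality. On a general network, a shock returns to the node it hit, and the unsaturated nodes can form clusters with arbitrarily large multipliers. We remove the shocks one at a time, replacing the node concerned by a two-parameter family of deterministic nodes. The resulting estimates bound the intersection of a random planar region with every line of non-positive slope, and a geometric lemma turns them into a sharp bound on its area.

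Some of the ingredients have precedents. Averaging over one random variable while the rest of the system is summarized by a Schur complement is the idea behind Wegner's estimate \cite{Wegner}. The use of failure rate conditions in contagion goes back to \cite{GY15}. Theorem \ref{th:meanfield} is a random-field counterpart of the mean-field bounds for ferromagnets \cite{Pearce}, and the rounding of jumps by disorder recalls \cite{AWehr}. Part (iii) weighs conservation of mass against the tails of a linear field, as Bou-Rabee and Panagiotis \cite{BP} do for the divisible sandpile on $\mathbb Z^d$.

Section \ref{sec:app} presents the two applications. Section \ref{sec:comparison} proves the comparison principle, and Section \ref{sec:extremal} identifies the extremal networks. Section \ref{sec:random} treats random networks, and Section \ref{sec:conclusion} lists open problems.

\medskip\noindent\textbf{Notation.} Inequalities, absolute values, and positive parts $y^+$ of vectors are taken entry by entry, and $\1$ is the vector of ones. A non-negative matrix $P$ is sub-stochastic if $P\1\le\1$ and stochastic if $P\1=\1$. The weight of a walk is the product of the entries of $P$ along it. Throughout, $U$ is uniform on $[-1/2,1/2]$ and independent of all other variables.

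\section{Applications}\label{sec:app}

\subsection{Payments in financial networks}\label{sec:fin}
Bank $i$ has total financial debt $w_i$ and owes the fraction $P_{ij}$ of it to bank $j$, so that $P$ is sub-stochastic. Its outside assets net of senior liabilities are $c_i$. An equilibrium $x$ lists the clearing payments. The shortfall $\|w-x\|_1$ is the part of the systemic loss that is due to the network \cite[Section 5.1]{MCF}.

We call a network \emph{balanced} if $P$ is stochastic and $P^\top w=w$, that is, if the interbank claims of each bank equal its interbank debts. The banks may have different sizes. Let $c=\theta w$, so that $\theta$ is the capital buffer per unit of debt. The recovery rates $r_i=x_i/w_i$ then satisfy $r=S_0^{\1}(Qr+\theta\1)$, where
\begin{equation}\label{eq:Q}
Q_{ij}=w_jP_{ji}/w_i
\end{equation}
is a stochastic matrix. Looking at the smallest and the largest entry of $r$ shows that $r=\1$ for $\theta>0$ and $r=0$ for $\theta<0$. Without idiosyncratic shocks, all balanced networks thus collapse in the same way. With them, the topology matters.

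\subsection{Network games with bounded actions}\label{sec:games}
Player $i$ chooses $x_i\in[0,w_i]$ and receives $(c_i+\xi_i)x_i-x_i^2/2+x_i\sum_jP_{ji}x_j$, where $P_{ii}=0$. If the shocks are public, the Nash equilibria are the equilibria of \eqref{eq:model} with flow $c+\xi$. If they are independent and each player sees only her own, she plays $S_0^{w_i}((P^\top m)_i+c_i+\xi_i)$, where $m$ is the vector of expected actions. Then $m$ solves the mean-field equation \eqref{eq:mf} below. Theorem \ref{th:meanfield} will therefore compare the two information structures.

\section{A comparison principle for network equilibria}\label{sec:comparison}

We use the following known facts.

\begin{proposition}[{\cite[Propositions 1 and 4, Theorem 3]{MCF}}]\label{pr:known}
Equation \eqref{eq:model} has a minimal solution $x(c)$. It is the limit of the iterates of the right-hand side started at $0$, and it is non-decreasing in $c$ and in $P$. The solution is unique for every $c$ if $\rho(P)<1$, and for Lebesgue-almost every $c$ if $\rho(P)=1$.
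\end{proposition}

\subsection{Shocks and response functions}
Unless stated otherwise, $\xi_1,\dots,\xi_n$ are independent and $\xi_i$ has a log-concave density $p_i$. Gaussian, logistic, exponential, and uniform shocks are examples. For $\rho(P)\le1$, the equilibrium $x(c+\xi)$ is then almost surely unique.

The level sets $\{p_i>\tau\}$ are nested intervals. Translating each of them so that it is centered at $0$ gives a symmetric density, and we let $\xi_i^*$ have this density. It is again log-concave, because Steiner symmetrization preserves the convexity of the hypograph of $\log p_i$. If $\xi_i$ is symmetric, $\xi_i^*$ has the law of $\xi_i$. Define
\[
\varphi_i(v)=\E S_0^{w_i}(v+\xi_i),\qquad
q_i=\max_{a}\P(a\le\xi_i\le a+w_i),\qquad
\psi_i(\delta)=w_i\,\P\big(|\xi_i^*+w_iU|\le\delta/2\big),
\]
for $v\in\R$ and $\delta\ge0$. We write $\varphi$ and $\psi$ for the corresponding entrywise maps. We have
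\[
\varphi_i'(v)=\P(0\le v+\xi_i\le w_i)\le q_i\,,\qquad \psi_i'(\delta)=\P(|\xi_i^*-\delta/2|\le w_i/2)\,.
\]
Hence $\psi_i$ is non-decreasing and concave, with $\psi_i(0)=0$. Since the level sets are nested, $\psi_i'(0)=q_i$. Note that $q_i<1$ as soon as the support of $\xi_i$ is longer than $w_i$. Finally, $S_0^{w_i}(y)=w_i\P(w_iU\le y-w_i/2)$, so that for symmetric $\xi_i$
\begin{equation}\label{eq:phipsi}
\psi_i(\delta)=2\varphi_i\big((w_i+\delta)/2\big)-w_i\,.
\end{equation}

\subsection{Two estimates for a single node}
In this subsection we drop the index $i$. For $0<\eps\le1$ and $\delta\ge0$, let
\[
C(\eps,\delta)=w\,\P\big(|\xi^*+\eps wU|\le\delta/2\big)\,.
\]
For symmetric $\xi$, this is the largest expected response to an input change $\delta$ of a node that gets back the fraction $1-\eps$ of its own output.

\begin{lemma}\label{le:area}
Let $\beta:[0,w]\times\R\to[0,1]$ be measurable and such that
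\begin{equation}\label{eq:lines}
\int_0^w\beta(t,s-\kappa t)\,dt\le\frac{\delta}{\eps+\kappa}\qquad\text{for all }s\in\R,\ \kappa\ge0\,.
\end{equation}
Then $\int_0^w\!\int_\R\beta(t,s)p(s)\,ds\,dt\le C(\eps,\delta)$.
\end{lemma}

\begin{proof}
Let $A(L)$ be the area of the set of points $(t,s)$ with $|t|\le w/2$, $|s|\le L/2$, and $|s+\eps t|\le\delta/2$. Explicitly,
\[
A(L)=\begin{cases}
\min\{L\delta/\eps,\;w\delta\}&\text{if }\delta\le|L-\eps w|\,,\\
wL-(L+\eps w-\delta)^2/(4\eps)&\text{if }|L-\eps w|<\delta<L+\eps w\,,\\
wL&\text{if }\delta\ge L+\eps w\,.
\end{cases}
\]
If $L_\tau$ is the length of the interval $\{p>\tau\}$, then $C(\eps,\delta)=\int_0^\infty A(L_\tau)\,d\tau$. Also, $p$ is the integral over $\tau$ of the indicators of these intervals. Since \eqref{eq:lines} is invariant under translations in $s$, it suffices to prove that
\[
J:=\int_0^w\!\!\int_0^L\beta(t,s)\,ds\,dt\le A(L)\,.
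\]
The third case is clear. For any $\kappa\ge0$, the rectangle $[0,w]\times[0,L]$ is covered by the lines $s+\kappa t=y$ with $0\le y\le L+\kappa w$, and $ds\,dt=dy\,dt$. Hence $J\le(L+\kappa w)\delta/(\eps+\kappa)$. Taking $\kappa=0$ and $\kappa\to\infty$ settles the first case.

In the second case, define $u$ and $\kappa$ by
\[
u=\frac{\delta+\eps w-L}{2\eps}\in(0,w)\,,\qquad \kappa u=\frac{\delta+L-\eps w}{2}\in(0,L)\,,
\]
so that $\delta/(\eps+\kappa)=u$. The lines with $y<\kappa u$ or $y>L+\kappa w-\kappa u$ cover two corner triangles of total area $\kappa u^2$. On these we use $\beta\le1$, and on the other lines we use \eqref{eq:lines}. This gives
\[
J\le\kappa u^2+(L+\kappa w-2\kappa u)u=wL-(w-u)(L-\kappa u)=A(L)\,.\qedhere
\]
\end{proof}

The next lemma says that feedback is no worse than its average: the response does not decrease if the returning output is replaced by a deterministic input of the same mean. This is where we need log-concavity rather than just unimodality.

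\begin{lemma}\label{le:feedback}
For $0<\eps\le1$ and $\delta\ge0$, we have $C(\eps,\delta)\le\psi\big(\delta+(1-\eps)C(\eps,\delta)\big)$.
\end{lemma}
\begin{proof}See the Appendix.\end{proof}

\subsection{The comparison theorem}
The induction runs over a larger class of systems. Fix $P$ with $\rho(P)<1$. A \emph{mixed system} consists of a set $\mc R$ of random nodes and, for each node $i$, a map $G_i:\R\to[0,w_i]$ and two numbers $\lambda_i\in[0,1]$ and $\mu_i\ge0$, such that:
\begin{itemize}
\item for $i\in\mc R$, we have $G_i(v)=S_0^{w_i}(v+\xi_i)$, and $\psi_i(\delta)\le\lambda_i\delta+\mu_i$ for all $\delta\ge0$;
\item for $i\notin\mc R$, the map $G_i$ is deterministic and $\lambda_i$-Lipschitz, and $\mu_i=0$.
\end{itemize}
All the maps are $1$-Lipschitz and $\rho(P)<1$. Hence the equations $x_i=G_i((P^\top x)_i+c_i)$ have a unique solution. The same is true if one entry $x_j$ is prescribed and its equation is dropped.

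\begin{proposition}\label{pr:mixed}
Let $x$ and $\tilde x$ solve a mixed system with flows $c$ and $\tilde c$, respectively, and with the same shocks. Let $h=|c-\tilde c|$. Then $\E|x-\tilde x|\le y$, where $y$ is the solution of
\begin{equation}\label{eq:linear}
y_i=\lambda_i\big((P^\top y)_i+h_i\big)+\mu_i\,,\qquad i=1,\dots,n\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $\Delta=\E|x-\tilde x|$. It suffices to prove that $\Delta_j\le y_j$ for every $j\in\mc R$. Indeed, for $i\notin\mc R$ we have $\Delta_i\le\lambda_i((P^\top\Delta)_i+h_i)$. So $e=(\Delta-y)^+$ then satisfies $e\le P^\top e$, and $e=0$ because $\rho(P)<1$. This also proves the claim for $\mc R=\emptyset$. We proceed by induction on $|\mc R|$, and fix $j\in\mc R$.

Let $\alpha$ be the total weight of the walks that start at $j$ and end at their first return to $j$. Since $\sum_{k\ge0}\alpha^k=((I-P)^{-1})_{jj}$ is finite, $\alpha<1$.

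Consider first the linear system \eqref{eq:linear}. Prescribe the value $t$ for its $j$-th entry and solve the other equations. The input $(P^\top y)_j+h_j$ becomes an affine function $\delta+(1-\eps)t$, with $\delta\ge0$ and $0\le1-\eps\le\alpha$. Neither $\delta$ nor $\eps$ depends on $(\lambda_j,\mu_j)$. Thus
\begin{equation}\label{eq:yj}
y_j=\lambda_j\big(\delta+(1-\eps)y_j\big)+\mu_j\,.
\end{equation}
If $(\lambda_j,\mu_j)$ is replaced by $(1/(1+\kappa),0)$, where $\kappa\ge0$, the $j$-th entry of the solution becomes $\delta/(\eps+\kappa)$.

Now do the same in the mixed system with flow $c$. Prescribe $x_j=t$, solve the other equations, and let $f(t)$ be the resulting value of $(P^\top x)_j+c_j$. The random function $f$ is $\alpha$-Lipschitz and independent of $\xi_j$. Hence $g(t)=t-f(t)$ is an increasing bijection of $\R$. Define $\tilde g$ in the same way from $\tilde c$, and let
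\[
\beta(t,s)=\P\big(\min\{g(t),\tilde g(t)\}<s\le\max\{g(t),\tilde g(t)\}\big)\,.
\]

For $s\in\R$ and $\kappa\ge0$, replace $G_j$ by the deterministic map
\[
v\mapsto S_0^{w_j}\Big(\frac{v+s}{1+\kappa}\Big)\,,
\]
and let $x^{s,\kappa}$ and $\tilde x^{s,\kappa}$ be the solutions of the new system. The entry $x_j^{s,\kappa}$ is the projection onto $[0,w_j]$ of the root of $g(t)+\kappa t=s$. So, for $0<t<w_j$, we have $x_j^{s,\kappa}>t$ if and only if $s-\kappa t>g(t)$. The same holds for $\tilde x_j^{s,\kappa}$ and $\tilde g$. Therefore
\begin{equation}\label{eq:slice}
\E\big|x_j^{s,\kappa}-\tilde x_j^{s,\kappa}\big|=\int_0^{w_j}\beta(t,s-\kappa t)\,dt\,.
\end{equation}
The new system is a mixed system with one random node fewer, and with coefficients $(1/(1+\kappa),0)$ at $j$. By the induction hypothesis, \eqref{eq:slice} is at most $\delta/(\eps+\kappa)$. Thus $\beta$ satisfies \eqref{eq:lines}.

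The original system is the case $\kappa=0$, $s=\xi_j$. Since $\xi_j$ is independent of $(g,\tilde g)$, Lemma \ref{le:area} gives
\[
\Delta_j=\int_0^{w_j}\!\!\int_\R\beta(t,s)p_j(s)\,ds\,dt\le C\,,
\]
where $C=C(\eps,\delta)$ is computed for node $j$. By Lemma \ref{le:feedback}, $C\le\lambda_j(\delta+(1-\eps)C)+\mu_j$. Comparing with \eqref{eq:yj} and using $\lambda_j(1-\eps)<1$, we get $C\le y_j$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:comparison}
Let $(P,w)$ be a network with $\rho(P)\le1$, and let the shocks be independent and log-concave. Let $c,\tilde c\in\R^n$, and let $z\ge0$ satisfy
\begin{equation}\label{eq:super}
\psi\big(P^\top z+|c-\tilde c|\big)\le z\,.
\end{equation}
Then
\[
\E\,|x(c+\xi)-x(\tilde c+\xi)|\le z\,.
\]
\end{theorem}

\begin{proof}
Suppose first that $\rho(P)<1$. Let $\delta\mapsto\lambda_i\delta+\mu_i$ be the tangent to $\psi_i$ at the point $(P^\top z+|c-\tilde c|)_i$. By concavity it lies above $\psi_i$, and $0\le\lambda_i\le1$ and $\mu_i\ge0$. By \eqref{eq:super}, $z$ is a supersolution of \eqref{eq:linear}, so $y\le z$. Proposition \ref{pr:mixed}, with all nodes random, gives the claim.

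If $\rho(P)=1$, then \eqref{eq:super} also holds for $(1-\eta)P$, where $0<\eta<1$. As $\eta\downarrow0$, the equilibria for this matrix increase. Their limit is an equilibrium for $P$ that does not exceed the minimal one, so it is the minimal one. The claim follows by dominated convergence.
\end{proof}

The least solution of \eqref{eq:super} is found by iterating the left-hand side from $z=0$. Using $\psi_i(\delta)\le q_i\delta$ gives a linear bound.

\begin{corollary}\label{co:linear}
In the setting of Theorem \ref{th:comparison}, let $\Gamma=\operatorname{diag}(q_1,\dots,q_n)$ and assume that $q=\max_iq_i<1$. Then
\[
\E\,|x(c+\xi)-x(\tilde c+\xi)|\le(I-\Gamma P^\top)^{-1}\Gamma\,|c-\tilde c|\,.
\]
If $P$ is sub-stochastic, then $\E\|x(c+\xi)-x(\tilde c+\xi)\|_1\le\frac q{1-q}\|c-\tilde c\|_1$.
\end{corollary}

\begin{proof}
The first right-hand side $z$ is non-negative and solves $z=\Gamma(P^\top z+|c-\tilde c|)$, so it satisfies \eqref{eq:super}. If $P\1\le\1$, summing the entries gives $\|z\|_1\le q(\|z\|_1+\|c-\tilde c\|_1)$.
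\end{proof}

Expected spillovers are thus bounded by the Bonacich multipliers of the network in which node $i$ is damped by the factor $q_i$. This is so even though the realized equilibrium may be discontinuous in the flow.

\begin{remark}
The flows $c$ and $\tilde c$ may be random and arbitrarily correlated across nodes, provided that they are independent of $\xi$. Since the solution of \eqref{eq:linear} is affine in $h$, Theorem \ref{th:comparison} then holds with $\E|c-\tilde c|$ in \eqref{eq:super}. This covers every non-degenerate Gaussian shock vector, since such a vector can be split off a component with independent entries. Also, the proof of Proposition \ref{pr:mixed} uses only Lipschitz estimates. So Theorem \ref{th:comparison} holds for signed matrices with $\rho(|P|)<1$, with $|P|$ in \eqref{eq:super}. This includes games of strategic substitutes.
\end{remark}

\section{Robust yet fragile networks}\label{sec:extremal}

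In this section we assume that $q_i<1$ for all $i$. For $\rho(P)\le1$, the \emph{mean-field equation}
\begin{equation}\label{eq:mf}
m=\varphi(P^\top m+c)
\end{equation}
is then a contraction in a weighted norm, and we let $m(c)$ be its solution. It is the equation obtained by replacing the input of each node with its mean. The saturation is neither convex nor concave, so Jensen's inequality says nothing about the error. The next result gives its sign.

\begin{theorem}\label{th:meanfield}
Let $\rho(P)\le1$, and let the shocks be independent, symmetric, and log-concave. Put $b=c+(P^\top w-w)/2$. Then:
\begin{enumerate}
\item[(i)] if $b\ge0$, then $w/2\le\E x(c+\xi)\le m(c)$;
\item[(ii)] if $b\le0$, then $m(c)\le\E x(c+\xi)\le w/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tilde c=c-2b=w-P^\top w-c$. We have $w-S_0^w(y)=S_0^w(w-y)$. Hence $x$ is an equilibrium for $c+\xi$ if and only if $w-x$ is an equilibrium for $\tilde c-\xi$. By symmetry and almost sure uniqueness,
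\begin{equation}\label{eq:reflect}
\E x(\tilde c+\xi)=w-\E x(c+\xi)\,,\qquad m(\tilde c)=w-m(c)\,.
\end{equation}
Let $b\ge0$. Then $x(c+\xi)\ge x(\tilde c+\xi)$, so
\[
0\le\E|x(c+\xi)-x(\tilde c+\xi)|=2\E x(c+\xi)-w\,.
\]
The right-hand side of \eqref{eq:mf} is monotone and maps $w/2$ to $\varphi(w/2+b)\ge w/2$. Hence $z=2m(c)-w$ is non-negative. By \eqref{eq:phipsi},
\[
\psi(P^\top z+2b)=2\varphi(P^\top m(c)+c)-w=z\,.
\]
Theorem \ref{th:comparison} gives $2\E x(c+\xi)-w\le z$, which proves (i). For (ii), apply (i) to $\tilde c$ and use \eqref{eq:reflect}.
\end{proof}

In the game of Section \ref{sec:games}, this means that making the shocks public weakly lowers the expected action of every player when $b\ge0$, and weakly raises it when $b\le0$.

We now let $\xi_i=w_i\zeta_i$, where the $\zeta_i$ are i.i.d.\ and log-concave. From here on, $\varphi$, $\psi$, and $q<1$ denote the scalar objects associated with $\zeta_1$ and capacity $1$. Let $M(\theta)$ be the solution of
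\begin{equation}\label{eq:M}
M=\varphi(M+\theta)\,.
\end{equation}
On a balanced network with $c=\theta w$, the vector $r(\theta)$ of recovery rates solves $r=S_0^{\1}(Qr+\theta\1+\zeta)$, with $Q$ as in \eqref{eq:Q}, and $m(c)=M(\theta)w$. Let $\gamma=\max_{i,j}Q_{ij}$ be the largest share of its claims that a bank holds on a single debtor. The complete network of $n$ identical banks has $\gamma=1/(n-1)$.

\begin{proposition}\label{pr:diverse}
On every balanced network, $|\E r_i(\theta)-M(\theta)|\le2\gamma^{1/4}/(1-q)$ for all $i$ and $\theta$.
\end{proposition}

\begin{proof}
For $0<\eta<1$, let $r^\eta$ solve $r^\eta=S_0^{\1}(u+\theta\1+\zeta)$ with $u=(1-\eta)Qr^\eta$. By monotonicity, $r(\theta-\eta)\le r^\eta\le r(\theta)$. Corollary \ref{co:linear}, applied to the network $(Q^\top,\1)$, gives
\[
0\le\E r_i(\theta)-\E r_i^\eta\le\eta q/(1-q)\,.
\]
Changing $\zeta_k$ changes $r^\eta_k$ by at most $1$. It therefore changes $u_i$ by at most $B_{ik}=\sum_{t\ge1}(1-\eta)^t(Q^t)_{ik}$. We have $B_{ik}\le\gamma/\eta$ and $\sum_kB_{ik}\le1/\eta$. The Efron--Stein inequality for bounded differences \cite[Corollary 3.2]{BLM} gives
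\[
\Var u_i\le\tfrac14\sum_kB_{ik}^2\le\gamma/(4\eta^2)\,.
\]
Hence $|\E r_i^\eta-\varphi(\E u_i+\theta)|\le\sqrt\gamma/(2\eta)$. Let $e=\max_i|\E r_i^\eta-M(\theta)|$. Then $|\E u_i-M(\theta)|\le e+\eta$, so $e\le\sqrt\gamma/(2\eta)+q(e+\eta)$. The total error is at most $(\sqrt\gamma/(2\eta)+2\eta)/(1-q)$. Take $\eta=\gamma^{1/4}/2$.
\end{proof}

\begin{theorem}\label{th:ryf}
Let $\xi_i=w_i\zeta_i$, where the $\zeta_i$ are i.i.d., symmetric, and log-concave, with $q<1$. Then:
\begin{enumerate}
\item[(i)] if $\theta\ge0$, every bank of every balanced network has $1/2\le\E r_i(\theta)\le M(\theta)$;
\item[(ii)] if $\theta\le0$, every bank of every balanced network has $M(\theta)\le\E r_i(\theta)\le1/2$;
\item[(iii)] on every network with sub-stochastic $P$, balanced or not, and for all flows $c,\tilde c$ and all $h\ge0$ such that $\|c-\tilde c\|_1\le h\|w\|_1$,
\[
\E\|x(c+\xi)-x(\tilde c+\xi)\|_1\le\big(M(h/2)-M(-h/2)\big)\,\|w\|_1\,.
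\]
\end{enumerate}
The three bounds involving $M$ are attained in the limit by any sequence of balanced networks with $\gamma\to0$, and in particular by the complete networks as $n\to\infty$. In (iii), this happens for $c=-\tilde c=hw/2$.
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Theorem \ref{th:meanfield} with $b=\theta w$.

For (iii), let $\omega=M(h/2)-M(-h/2)=2M(h/2)-1$. By \eqref{eq:phipsi}, $\omega=\psi(\omega+h)$. Let $\delta\mapsto\lambda\delta+\mu$ be the tangent to $\psi$ at $\omega+h$. Then $\lambda\le q$ and $\omega=(\lambda h+\mu)/(1-\lambda)$. Moreover, $\psi_i(\delta)=w_i\psi(\delta/w_i)\le\lambda\delta+\mu w_i$. So the solution of $z=\lambda(P^\top z+|c-\tilde c|)+\mu w$ satisfies \eqref{eq:super}. Summing its entries gives $\|z\|_1\le\omega\|w\|_1$, and Theorem \ref{th:comparison} applies.

The last claim follows from Proposition \ref{pr:diverse}.
\end{proof}

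The infimum over all balanced networks of the expected shortfall per unit of debt is therefore $1-M(\theta)$ when $\theta\ge0$. When $\theta\le0$, the same expression is its supremum. The switch occurs exactly where the deterministic equilibrium jumps. By (iii), no financial network in any state reacts more to a loss of a given total size than a large complete network does around this point.

\begin{remark}
Differentiating \eqref{eq:M} gives $M'=\varphi'/(1-\varphi')$, evaluated at $M(\theta)+\theta$. This argument ranges over all of $\R$, so $\max M'=q/(1-q)$. Proposition \ref{pr:diverse} does not require symmetry. Hence the constant $q/(1-q)$ in Corollary \ref{co:linear} is optimal for every log-concave law with $q<1$.
\end{remark}

\begin{example}
Log-concavity cannot be weakened to unimodality. Let the law of $\zeta_i$ be the equal mixture of the uniform laws on $[-\tau,\tau]$ and $[-1,1]$, where $0<\tau<1/48$. Then $q=3/4$, so $M(2\tau)\le1/2+6\tau<5/8$. Consider two banks that owe each other one unit. With probability at least $1/4$, both shocks are smaller than $\tau$ in absolute value. On this event $r(2\tau)=\1$ and $r(-2\tau)=0$. By \eqref{eq:reflect}, $\E r_i(2\tau)\ge5/8>M(2\tau)$. Disjoint pairs thus beat large complete networks at a positive buffer.
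\end{example}

\section{Random networks with prescribed degrees}\label{sec:random}

We now measure how far sparse networks are from the extremal ones. Give node $i$ a number $d_i\ge1$ of unit debts and the same number of unit claims. Match debts to claims uniformly at random, keeping loops and multiple links. The resulting network is balanced, with $w_i=d_i$. Assume that, as $n\to\infty$, the degree of a node chosen with probability proportional to $d_i$ converges in law to a finite random variable $D$. Let
\[
d=\min\{k:\P(D=k)>0\}\,,\qquad p_1=\P(D=1)\,,
\]
and assume that $p_1<1$. Let $c=\theta w$, and let the $\zeta_i$ be centered Gaussian with variance $\sigma^2>0$, so that $q<1$.

Consider the following equation for the law of a random variable $R$ in $[0,1]$:
\begin{equation}\label{eq:rde}
R\overset{\rm law}{=}S_0^1(Y)\,,\qquad Y=\theta+\sigma Z+\frac1D\sum_{k=1}^DR_k\,.
\end{equation}
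Here $Z$ is standard Gaussian, the $R_k$ are copies of $R$, and $Z,D,R_1,R_2,\dots$ are independent. The next result is a standard local limit argument (cf.~\cite{FLO,AW}).

\begin{proposition}\label{pr:limit}
Equation \eqref{eq:rde} has a unique solution, and $\E\|x(c+\xi)\|_1/\|w\|_1$ converges to $M_D(\theta):=\E R$ as $n\to\infty$.
\end{proposition}

\begin{proof}
We have $\E|S_0^1(v+\sigma Z)-S_0^1(v'+\sigma Z)|\le q|v-v'|$. So the right-hand side of \eqref{eq:rde} is a $q$-contraction in the Wasserstein-$1$ distance, and it has a unique fixed point. On the finite network, $r_i(\theta)$ lies between the $k$-th iterates started at $0$ and at $\1$. These depend only on the debtors of $i$ up to depth $k$. For $i$ chosen proportionally to $d_i$, this neighborhood converges in total variation to the first $k$ generations of a Galton--Watson tree with offspring $D$. On the tree, the means of both iterates are within $q^k$ of $\E R$. Let $n\to\infty$ and then $k\to\infty$.
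\end{proof}

\begin{theorem}\label{th:sparse}
Fix $s>0$ and let $\sigma\downarrow0$.
\begin{enumerate}
\item[(i)] If $d\ge2$, then, with $V=d/(d-1)$,
\[
M_D\big(\pm e^{-s/\sigma^2}\big)\longrightarrow\tfrac12\pm\big(\tfrac12-\sqrt{2Vs}\,\big)^+.
\]
The function $M$ satisfies the same relation with $V=1$.
\item[(ii)] If $d=1$, then, with $\chi=\sqrt{2\log(1/p_1)}$,
\[
M_D\big(\pm e^{-s/\sigma}\big)\longrightarrow\tfrac12\pm\big(\tfrac12-s/\chi\big)^+.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), put $\nu=\sigma^{-2}$ and $I(a)=a^2/(2V)$. In case (ii), put $\nu=\sigma^{-1}$ and $I(a)=\chi a$. By reflection it suffices to treat $\theta=e^{-s\nu}$. Then $m=\E R\ge1/2$, by Theorem \ref{th:ryf} and Proposition \ref{pr:limit}. Pass to a sequence $\sigma\downarrow0$ along which $m\to m_0$. Let $O_+=\E(Y-1)^+$ and $O_-=\E(-Y)^+$. Taking expectations in $S_0^1(Y)=Y-(Y-1)^++(-Y)^+$ gives
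\begin{equation}\label{eq:balance}
\theta=O_+-O_-\,.
\end{equation}
We shall prove that
\begin{equation}\label{eq:rates}
\lim\nu^{-1}\log O_+=-I(1-m_0)\,,\qquad\limsup\nu^{-1}\log O_-\le-I(m_0)\,.
\end{equation}
By \eqref{eq:balance}, this gives $s\ge I(1-m_0)$. Equality holds if $m_0>1/2$, since $O_-$ is then negligible compared with $O_+$. Hence $m_0=\max\{1/2,\,1-I^{-1}(s)\}$, which is the claim. For $M$, the same argument applies with $Y=\theta+m+\sigma Z$, and \eqref{eq:rates} is then immediate with $V=1$.

\emph{Upper bounds.} Let
\[
K(\lambda)=\log\E e^{\lambda(R-m)}\,,\qquad H(\lambda)=\log\big(1+\E e^{\lambda(Y-m)}\big)\,.
\]
Since $S_0^1(Y)$ lies between $m$ and $Y$, we have $0\le K\le H$. By independence,
\begin{equation}\label{eq:mgf}
e^{H(\lambda)}=1+e^{\lambda\theta+\lambda^2\sigma^2/2}\,\E e^{DK(\lambda/D)}\,.
\end{equation}
By convexity, $kK(\lambda/k)$ is non-increasing in $k$. Moreover, $\Var R\le\Var Y=\sigma^2+\E[1/D]\Var R$, and $\E[1/D]<1$. So $\Var R\to0$, and $K\to0$ uniformly on bounded sets.

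If $d\ge2$, then \eqref{eq:mgf} gives $H(\lambda)\le\log2+|\lambda|\theta+\lambda^2\sigma^2/2+dK(\lambda/d)$. Iterating $j$ times, with $K\le H$, we get
\[
H(\lambda)\le d^j\log2+j|\lambda|\theta+V\lambda^2\sigma^2/2+d^jK(\lambda/d^j)\,.
\]
Fix $\tau\in\R$ and $\eta>0$. Take $\lambda=\tau\nu$, and let $j$ be the largest integer with $d^j\le\eta\nu$. Then $\lambda/d^j$ stays bounded and $j\theta\to0$. As $\eta$ is arbitrary, $\limsup H(\tau\nu)/\nu\le V\tau^2/2$.

If $d=1$, fix $\tau$ with $|\tau|<\chi$. There is $\eta_0>0$ such that $p_1e^{\lambda\theta+\lambda^2\sigma^2/2}\le1-\eta_0$ for all $|\lambda|\le|\tau|\nu$ and all small $\sigma$. For such $\lambda$, \eqref{eq:mgf} gives
\[
e^{H(\lambda)}\le1+(1-\eta_0)e^{H(\lambda)}+p_1^{-1}e^{2K(\lambda/2)}\,.
\]
Hence $H(\lambda)\le C_0+2K(\lambda/2)$ for a constant $C_0$. Iterating, $H(\lambda)\le2^jC_0+2^jK(\lambda/2^j)$. Taking the largest $j$ with $2^j\le\eta\nu$ and arguing as above, we get $H(\tau\nu)/\nu\to0$.

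For $\lambda>0$ we have $O_+\le\lambda^{-1}e^{H(\lambda)-\lambda(1-m)}$ and $O_-\le\lambda^{-1}e^{H(-\lambda)-\lambda m}$. Taking $\lambda=\tau\nu$ and optimizing over $\tau$ gives both upper bounds in \eqref{eq:rates}.

\emph{Lower bound.} Unfold \eqref{eq:rde} along $k$ generations of the Galton--Watson tree, with variables $Z_v,Y_v,R_v$ at node $v$. Let $|v|$ be the generation of $v$, and let $a_v$ be the product of the inverse offspring numbers of its strict ancestors. The weights $a_v$ sum to $1$ in each generation. Using $R_v\ge Y_v-(Y_v-1)^+$ repeatedly, together with $\theta\ge0$ and $R\le1$ at the root, we get
\[
\sum_{|v|<k}a_v(Y_v-1)^+\ge\Big(\sigma\sum_{|v|<k}a_vZ_v+\sum_{|v|=k}a_vR_v-1\Big)^+.
\]
The left-hand side has mean $kO_+$. Let $\pi_k>0$ be the probability that all nodes with $|v|<k$ have exactly $d$ children. On this event, $\sum_{|v|<k}a_v^2=V_k:=\sum_{l<k}d^{-l}$. The variables $R_v$ with $|v|=k$ have mean $m$ and are independent of the earlier generations. By Jensen's inequality,
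\[
kO_+\ge\pi_k\,\E\big(\sigma\sqrt{V_k}\,Z+m-1\big)^+.
\]
If $d\ge2$, a fixed $k$ gives $\liminf\nu^{-1}\log O_+\ge-(1-m_0)^2/(2V_k)$, and $V_k\uparrow V$. If $d=1$, then $\pi_k=p_1^k$ and $V_k=k$. Taking $k=\lceil t\nu\rceil$ gives the lower bound $-t\chi^2/2-(1-m_0)^2/(2t)$, whose supremum over $t>0$ is $-\chi(1-m_0)$. This proves \eqref{eq:rates}.
\end{proof}

The recovery rate thus leaves $1/2$ when $\log(1/|\theta|)$ falls below $(d-1)/(8d\sigma^2)$ if $d\ge2$, and below $\chi/(2\sigma)$ if $d=1$. For large complete networks the threshold is $1/(8\sigma^2)$. Neither the mean degree nor the hubs enter these formulas: the sharpness of the collapse is set by the least diversified banks. Within the transition region, a larger minimum degree strictly improves recovery at positive buffers and strictly worsens it at negative ones.

\section{Conclusion}\label{sec:conclusion}

Under independent log-concave shocks, cycles cannot make a saturated network respond more strongly, in expectation, than the mean-field bound allows. This gives optimal bounds on amplification, and it shows that full diversification is the best balanced topology on one side of the critical buffer and the worst on the other. In sparse random networks with small shocks, the sharpness of the collapse is governed by the bottom of the degree distribution.

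Several questions remain open. Our extremal values are taken over networks of all sizes, and we have not identified the exact optimizer for a fixed $n$. We have not determined the best network at negative buffers, where segmented networks are the natural candidates. Finally, our method does not cover default costs or matrices with $\rho(P)>1$, because the function $g$ in the proof of Proposition \ref{pr:mixed} then need not be monotone.

\appendix
\section*{Appendix. Proof of Lemma \ref{le:feedback}}

Let $F$ be the distribution function of $\xi^*$. It is continuous and satisfies $F(-s)=1-F(s)$. It is also log-concave, since the density is \cite{BB}.

We start with an inequality for averages of $F$. Let $a<b$ with $a+b\ge0$, and put $\ell=b-a$ and $A=\ell^{-1}\int_a^bF$. Since $-b\le a$, log-concavity gives
\[
F(-b)F(a+u)\le F(a)F(-b+u)\qquad\text{for all }u\ge0\,.
\]
Average this over $u\in[0,\ell]$ and use $F(-b+u)=1-F(b-u)$. We obtain
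\begin{equation}\label{eq:ifr}
A\,F(-b)\le(1-A)\,F(a)\,.
\end{equation}

Now put $C=C(\eps,\delta)$ and $\pi=(1+C/w)/2$. For $\eps w\le\ell\le w$, define
\[
y(\ell)=\frac{\delta+(\ell-\eps w)C/w}{2}\ge0\,,\qquad a=y-\frac\ell2\,,\qquad b=y+\frac\ell2\,,
\]
and
\[
A(\ell)=\frac1\ell\int_a^bF=\P\big(\xi^*+\ell U\le y(\ell)\big)\,.
\]
By symmetry, $A(\eps w)=\pi$ and $\psi(\delta+(1-\eps)C)=w(2A(w)-1)$. So we must show that $A(w)\ge\pi$.

Let $N(\ell)=\ell(A(\ell)-\pi)=\int_a^b(F-\pi)$. Since $da/d\ell=\pi-1$ and $db/d\ell=\pi$,
\[
N'=(1-\pi)F(a)-\pi F(-b)=\big[(1-A)F(a)-AF(-b)\big]+(A-\pi)\big(F(a)+F(-b)\big)\,.
\]
The bracket is non-negative by \eqref{eq:ifr}, because $a+b=2y\ge0$. Hence $N'\ge kN$ for the continuous function $k=(F(a)+F(-b))/\ell$. So $N(\ell)\exp(-\int_{\eps w}^\ell k)$ is non-decreasing. As $N(\eps w)=0$, we conclude that $N(w)\ge0$. \qed

\end{document}
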